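\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\title{Boundedness, interaction and instability of matrix solitons of the noncommutative KP and mKP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasigrammian matrix solitons with any number of real phases and arbitrary resonances are studied. We determine exactly which of them are bounded solutions of the noncommutative KP equation. For distinct spectral parameters we characterize uniform boundedness, for both the KP and the mKP equation, by the signs of minors, and we describe the interactions with a uniform error bound. A uniformly bounded $n$-soliton solution of the matrix KP equation is shown to be linearly stable if and only if no two of its parameter pairs interlace. When two pairs interlace, arbitrarily small localized perturbations can blow up in finite time.
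\end{abstract}

\section{Introduction}

Solitons of noncommutative integrable equations have an internal degree of freedom. When the dependent variable is a matrix, each soliton carries a projection, its polarization, which can change in a collision. This was studied for the matrix KdV equation in \cite{Gon}. Solution formulae for noncommutative KP and mKP equations can be found in \cite{GN,GNS,Sch}.

We consider these last two equations for real $d\times d$ matrices. The noncommutative KP equation (ncKP) has the Lax pair
\[
L=\partial_x^2+v_x-\partial_y,\qquad M=4\partial_x^3+6v_x\partial_x+3v_{xx}+3v_y+\partial_t,
\]
and reads
\begin{equation}\label{kp}
(v_t+3v_x^2+v_{xxx})_x+3v_{yy}-3[v_x,v_y]=0,\qquad u=v_x .
\end{equation}
(Transposing $v$ reverses the sign of the commutator and gives the form printed in \cite{GNS}.) The noncommutative mKP equation (ncmKP) is the compatibility condition of
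\[
\widetilde L=\partial_x^2+2w\partial_x-\partial_y,\qquad
\widetilde M=4\partial_x^3+12w\partial_x^2+6(w_x+w^2+W)\partial_x+\partial_t,
\]
and its solutions are written as $w=-F_xF^{-1}$, $W=-F_yF^{-1}$. Binary Darboux transformations give $v$ and $F$ as quasigrammians. These are quasideterminants
\[
\begin{vmatrix}\Omega&\Rho^\dag\\ \Theta&\fbox{$Z$}\end{vmatrix}=Z-\Theta\Omega^{-1}\Rho^\dag .
\]

Gilson, Nimmo and Sooman \cite{GNS} found the phase shifts and changes of polarization in the $2\times2$ two-soliton solutions of both equations. The most complete later results that we know are those of Dimakis and M\"uller-Hoissen for ncKP. They described the tropical limits of the non-resonant $n$-soliton solutions \cite{DMH1,DMH3} and of some tree-shaped resonant solutions \cite{DMH2} by Yang--Baxter and related maps, assuming that the coefficients of the $\tau$-function are positive.

Much more is known when $d=1$. The regular solitons are then those that come from totally nonnegative matrices. This was proved in \cite{Mal} for the hierarchy and in \cite{KW} for the KP equation itself, and the asymptotics are classified in \cite{CK}. Mizumachi has proved stability theorems for one soliton, for elastic two-soliton solutions and for Y-solitons \cite{Miz1,Miz2,Miz3}. We are not aware of a matrix counterpart of the classification or of the stability theory.

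In this paper we obtain the following results.
\begin{itemize}
\item Theorem \ref{T1} is a necessary and sufficient condition for a soliton solution of ncKP to be bounded. It allows any resonances and polarizations of any rank. For distinct spectral parameters, a sign condition on the minors of two matrices takes the place of total nonnegativity.
\item Theorem \ref{T2} extends the interaction formulae of \cite{GNS} to every solution satisfying this sign condition.
\item Theorem \ref{T3} gives the sharp growth rate of perturbations of an $n$-soliton solution. It reveals a class of regular but unstable collisions, which has no scalar analogue.
\item Theorem \ref{T4} gives the sign criterion and the interaction formulae for ncmKP.
\end{itemize}

\section{Quasigrammian solutions of the ncKP equation}

We start from the following result of \cite{GN}. Let $\Theta$ be a row of eigenfunctions and $\Rho^\dag$ a column of adjoint eigenfunctions for the vacuum $v=0$, and let
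\[
\Omega_x=\Rho^\dag\Theta,\quad \Omega_y=\Rho^\dag\Theta_x-\Rho^\dag_x\Theta,\quad
\Omega_t=-4(\Rho^\dag\Theta_{xx}-\Rho^\dag_x\Theta_x+\Rho^\dag_{xx}\Theta).
\]
Then $v=2\Theta\Omega^{-1}\Rho^\dag$ solves (\ref{kp}). A vacuum eigenfunction $\phi$ is carried to the eigenfunction $\phi-\Theta\Omega^{-1}\Omega(\phi)$, where $\Omega(\phi)$ is defined like $\Omega$ with $\phi$ in place of $\Theta$. Adjoint eigenfunctions are transformed similarly.

Choose real matrices $K=\diag(\kappa_1,\dots,\kappa_M)$ and $A$, $B$, $S$, $U$, $V$, of sizes $M\times n$, $n\times M$, $n\times n$, $d\times M$, $n\times d$, such that
\begin{equation}\label{syl}
BK-SB=VU .
\end{equation}
The $\kappa_j$ may be repeated. Put
\[
\xi(\zeta)=t_1\zeta+\dots+t_N\zeta^N,\qquad (t_1,t_2,t_3)=(x,y,-4t),\qquad E=e^{\xi(K)} .
\]
We regard the solution as a function of $\bt\in\mathbb R^N$, $N\ge2$. The case $N=2$ describes a fixed time, $N=3$ describes space-time, and any further $t_k$ are phase constants. By (\ref{syl}) we may take $\Theta=UEA$, $\Rho^\dag=e^{-\xi(S)}V$ and $\Omega=e^{-\xi(S)}BEA$. This gives
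\begin{equation}\label{sol}
v=-2\begin{vmatrix}BEA&V\\ UEA&\fbox{$0$}\end{vmatrix}=2UXV,\qquad X=EA(BEA)^{-1},
\end{equation}
where we assume that $\tau=\det(BEA)$ is not identically zero. For this way of writing solutions see \cite{GK} when $d=1$, and \cite{DMH0}.

Formula (\ref{sol}) contains the usual quasigrammians built from real exponentials. These have
\[
\Theta=U_0e^{\xi(K_2)}T_2,\quad \Rho^\dag=T_1e^{-\xi(K_1)}V,\quad
\Omega=\Omega_0+T_1e^{-\xi(K_1)}Ce^{\xi(K_2)}T_2,
\]
with $K_1,K_2$ diagonal and $CK_2-K_1C=VU_0$. To recover them, take $K=\diag(K_1,K_2)$, $S=K_1$, $B=(\one\ \ C)$ and $U=(0\ \ U_0)$, and let the columns of $A$ be a basis of $\{(f,T_2g):T_1f=\Omega_0g\}$.

We always assume that the data are \emph{minimal}: no eigenvector $e$ of $K$ has $Be=0$ and $Ue=0$, and no left eigenvector $f$ of $S$ has $fV=0$. No solutions are lost. In the first case we can pass to the quotient by $e$. In the second, $fB$ is a left eigenvector of $K$, so $f$ may be taken real, and the columns of $XV$ lie in $\ker fB$. We can then restrict $K$ and the column space of $A$ to $\ker fB$, and $S$ to $\ker f$.

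Differentiating (\ref{sol}) and using (\ref{syl}), we find
\begin{equation}\label{ric}
BX=\one,\qquad X_{t_k}=(\one-XB)K^kX,\qquad \tr u=2\partial_x^2\log\tau .
\end{equation}
The transforms of $e^{\pm\xi(\zeta)}$ are the eigenfunction $m(\zeta)e^{\xi(\zeta)}$ and the adjoint eigenfunction $m^*(\zeta)e^{-\xi(\zeta)}$, where
\[
m(\zeta)=\one-UX(\zeta-S)^{-1}V,\qquad m^*(\zeta)=\one+U(\zeta-K)^{-1}XV .
\]
In particular,
\begin{equation}\label{heat}
m_y=m_{xx}+2\zeta m_x+um .
\end{equation}
Suppose that $m$ is formed with $X$ and $m^*$ with any $X'$ for which $BX'=\one$. Since $VU=(\zeta-S)B-B(\zeta-K)$, we have
\begin{equation}\label{prod}
m(\zeta)\,m^*(\zeta)=\one+U(\one-XB)(\zeta-K)^{-1}X'V .
\end{equation}

For an $n$-subset $I$ of $\{1,\dots,M\}$, let $\iota_I$ be the $M\times n$ matrix whose columns are the unit vectors $e_j$, $j\in I$. Put
\[
A_I=\iota_I^TA,\quad B_I=B\iota_I,\quad c_I=\det A_I\det B_I,\quad
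\bk_I=\sum_{j\in I}(\kappa_j,\dots,\kappa_j^N).
\]
We call $I$ a \emph{basis} if $\det A_I\ne0$. The Cauchy--Binet formula and its derivative with respect to $B$ give
\begin{equation}\label{cb}
\tau=\sum_Ic_Ie^{\bk_I\cdot\bt},\qquad
\tau X=\sum_I\det A_I\;e^{\bk_I\cdot\bt}\,\iota_I\operatorname{adj}B_I .
\end{equation}

Two bases are \emph{adjacent} if they differ in one element. The edges of the convex hull of the indicator vectors of the bases are exactly the segments joining adjacent bases \cite{GGMS}. Let $\Pi\subset\mathbb R^N$ be the convex hull of the $\bk_I$, as $I$ runs over the bases. It is a linear image of the previous polytope. Each of its edges is therefore parallel to a nonzero vector $(\kappa_i-\kappa_j,\dots,\kappa_i^N-\kappa_j^N)$, and so
\begin{equation}\label{star}
\text{on each face of $\Pi$ the first coordinate is maximal at only one point.}
\end{equation}

\subsection{Bounded matrix solutions}\label{bounded}

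For a nonempty face $\Gamma$ of $\Pi$, which may be a vertex or $\Pi$ itself, put $\tau_\Gamma=\sum_{\bk_I\in\Gamma}c_Ie^{\bk_I\cdot\bt}$. We shall show that the following are equivalent.
\begin{itemize}
\item[(a)] $u$ is bounded on the subset of $\mathbb R^N$ where $\tau\neq0$.
\item[(b)] No $\tau_\Gamma$ has a zero in $\mathbb R^N$.
\item[(c)] $\tau$ has no zeros, and $X$, $v$ and all their derivatives are bounded.
\end{itemize}
The difficulty is that a basis may have $\det B_I=0$. It then contributes to the numerator of $X$ but not to $\tau$, and we must show that the resulting growth cannot cancel in $u$.

Assume (a). We first prove that every vertex of $\Pi$ has a nonzero coefficient in $\tau$. For a finite sum $f=\sum f_\bk e^{\bk\cdot\bt}$ with distinct exponents, and for $\omega\in\mathbb R^N$, let $\deg_\omega f$ be the largest $\bk\cdot\omega$ with $f_\bk\ne0$. We extend this to quotients by subtraction, and to matrices by taking the maximum over the entries. Differentiation does not increase the degree. Write $\deg_\omega\Pi=\max_{\bk\in\Pi}\bk\cdot\omega$, and put
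\[
Y_j=UK^jX,\qquad \delta(\omega)=\max(0,\deg_\omega Y_0).
\]
The function $\delta$ is continuous, piecewise linear and positively homogeneous.

\emph{Step 1: $\delta(\omega)=0$ if and only if $\deg_\omega\tau=\deg_\omega\Pi$.}
The maximal minors of $X$ are $\det A_I\,e^{\bk_I\cdot\bt}/\tau$. Together with (\ref{cb}), this shows that $\deg_\omega\tau=\deg_\omega\Pi$ is equivalent to $\deg_\omega X\le0$, which implies $\delta(\omega)=0$. Conversely, let $\delta(\omega)=0$. From (\ref{syl}) and (\ref{ric}),
\begin{equation}\label{rec}
Y_{j+1}=Y_{j,x}+Y_jS+Y_jVY_0,\qquad BK^{j+1}X=SBK^jX+VY_j .
\end{equation}
Hence $UK^jX$ and $BK^jX$ have degree at most $0$ for all $j\ge0$. The projections onto the eigenspaces of $K$ are polynomials in $K$, and by minimality the map $e\mapsto(Ue,Be)$ is injective on each eigenspace. Therefore $\deg_\omega X\le0$.

\emph{Step 2: $\delta$ is constant in the direction $\be=(1,0,\dots,0)$.}
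Write $\tau=\sum\tau_\bk e^{\bk\cdot\bt}$ and $\tau Y_0=\sum G_\bk e^{\bk\cdot\bt}$. The coefficient of $e^{\bk\cdot\bt}$ in $\tau m(\zeta)$ is
\[
\tau_\bk\one-G_\bk(\zeta-S)^{-1}V .
\]
If it vanishes for all $\zeta$, then $\tau_\bk=0$ and $G_\bk S^jV=0$ for all $j\geq0$. The row vectors annihilating every $S^jV$ form an $S$-invariant space, which is zero by minimality, so $G_\bk=0$. Thus, for $\omega$ outside finitely many hyperplanes,
\[
e^{-r\delta(\omega)}m(\zeta;r\omega+\bt)\to D(\zeta)e^{\ell\cdot\bt}\qquad(r\to\infty),
\]
locally uniformly in $\bt$ and with all derivatives. Here $\ell=\nabla\delta(\omega)$ and $D$ is a nonzero rational matrix function. The entries of $u$ are bounded quotients of exponential sums. After excluding finitely many more hyperplanes, $u(r\omega+\bt)$ therefore tends to a constant matrix $u_0$. The limit of (\ref{heat}) is
\[
(\ell_2-\ell_1^2-2\ell_1\zeta)D(\zeta)=u_0D(\zeta).
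\]
As $u_0$ has only finitely many eigenvalues, $\ell_1=0$. Step 2 follows by continuity.

\emph{Step 3: $\delta=0$.}
By Step 2, $\delta(\be)=\delta(0)=0$. By Step 1 and (\ref{star}), the unique vertex with the largest first coordinate has a nonzero coefficient in $\tau$. Step 1 now shows that $\delta$ vanishes near $\be$. For any $\omega$ and large $r$ we obtain
\[
\delta(\omega)=\delta(\omega+r\be)=r\,\delta(\be+\omega/r)=0 .
\]
By Step 1 again, every vertex has a nonzero coefficient in $\tau$.

We can now deduce (b). Let $\Gamma$ be the face on which $\bk\cdot\omega$ is maximal. Then
\begin{equation}\label{face}
e^{-r\deg_\omega\Pi}\,\tau(r\omega+\bt)\to\tau_\Gamma(\bt)
\end{equation}
with all derivatives. By (\ref{ric}), $\partial_x^2\log\tau_\Gamma$ is bounded where $\tau_\Gamma\ne0$. By (\ref{star}) and Step 3, a single nonzero term dominates $\tau_\Gamma$ as $x\to\infty$, so $\tau_\Gamma$ does not vanish identically on any line parallel to the $x$-axis. A zero of $\tau_\Gamma$ would thus give a double pole of $\partial_x^2\log\tau_\Gamma$. This proves (b).

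Next assume (b), and suppose that $X$ is unbounded. We use a compactness argument that is standard for exponential families. By (\ref{cb}) there is a sequence $\bt_r$ along which $\tau/\max_Ie^{\bk_I\cdot\bt}\to0$, the maximum being over bases. After passing to a subsequence, the maximum is attained at a fixed $J$, and each $(\bk_I-\bk_J)\cdot\bt_r$ has a limit in $[-\infty,0]$. Let $\mathcal J$ be the set of bases for which this limit is finite. The orthogonal projection $\bt_r'$ of $\bt_r$ onto the span of the $\bk_I-\bk_J$, $I\in\mathcal J$, converges to some $\bt'$. For large $r$, the bases maximizing $\bk_I\cdot(\bt_r-\bt_r')$ are exactly those in $\mathcal J$. They therefore define a face $\Gamma$, and $\tau_\Gamma(\bt')=0$, contrary to (b). So $X$ is bounded, and (c) follows from (\ref{ric}). Finally, (c) clearly implies (a).

The criterion simplifies when the $\kappa_j$ are distinct and $N\ge M$. The phases $\xi(\kappa_j)$ are then arbitrary, up to an irrelevant common constant, and we call a solution satisfying (a) \emph{uniformly bounded}. In this case the $\bk_I$ are distinct vertices of $\Pi$, and each of their terms dominates $\tau$ somewhere if it is nonzero. So (b) holds exactly when the $c_I$ of all bases are nonzero and of one sign. We have proved the following.

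\begin{theorem}\label{T1}
For minimal data and any $N\ge2$, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent. If the $\kappa_j$ are distinct, then $u$ is uniformly bounded if and only if, after changing the sign of a column of $A$ if necessary,
\begin{equation}\label{sign}
\det A_I\neq0\quad\Longrightarrow\quad\det A_I\,\det B_I>0 .
\end{equation}
\end{theorem}

Condition (\ref{sign}) says that the oriented matroid of $A$ is a weak map image of that of $B$. It has appeared in the study of exponential maps \cite{MHR}.

When $d=1$ and $B$ is a Vandermonde matrix with increasing nodes, (\ref{sign}) is total nonnegativity, and we recover \cite{Mal}. In the matrix case every $A$ of rank $n$ occurs. To see this, take $d=n$, $B=A^T$, $S=V=\one$ and $U=BK-B$.

The \emph{$n$-soliton solution} has $2n$ distinct parameters $q_j,p_j$, nonzero constants $r_j$, and projections $P_j=\mu_j\nu_j^T$ with $\nu_j^T\mu_j=1$. Its data are
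\begin{gather*}
K=\diag(q_1,\dots,q_n,p_1,\dots,p_n),\quad S=\diag(q_j),\quad R=\diag(r_j),\\
A=\begin{pmatrix}\one\\R\end{pmatrix},\quad B=(\one\ \ C),\quad C_{ij}=\frac{\nu_i^T\mu_j}{p_j-q_i},\quad
U=(0\ \ \mu_1\cdots\mu_n),
\end{gather*}
and $V$ has rows $\nu_i^T$. These data are minimal. A basis contains one of $q_j,p_j$ for each $j$, and the $c_I$ are the principal minors of $CR$. Hence the solution is uniformly bounded exactly when all these minors are positive. In \cite{DMH1} the possibility that vanishing minors are compensated by vanishing terms of the numerator was set aside. We see that it never yields a uniformly bounded solution when the parameters are distinct. For $n=2$ we have the solution of \cite{GNS}, and the condition is
\begin{equation}\label{beta}
\frac{r_j}{p_j-q_j}>0,\qquad
\beta=1-\tr(P_1P_2)\frac{(p_1-q_1)(p_2-q_2)}{(p_1-q_2)(p_2-q_1)}>0 .
\end{equation}

\subsection{Interaction of matrix solitons}\label{interaction}

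Let the $\kappa_j$ be distinct and let (\ref{sign}) hold. We now show that, away from the junctions, the solution consists of line solitons with rank one polarizations. Equation (\ref{cb}) becomes
\[
X=\sum_I\rho_IX_I,\qquad \rho_I=c_Ie^{\bk_I\cdot\bt}/\tau,\qquad X_I=\iota_IB_I^{-1}.
\]
This is a convex combination over the bases, as in the theory of weighted least squares \cite{BT}. Let $v_I$, $m_I$ and $m_I^*$ be formed with $X_I$.

The matrix $\one-X_IB$ annihilates $e_j$ for $j\in I$, and the rows of $X_J$ outside $J$ are zero. So (\ref{prod}) gives $m_I^*=m_I^{-1}$. For adjacent bases with $I\setminus J=\{i\}$ and $J\setminus I=\{j\}$, it gives
\begin{equation}\label{pol}
m_Im_J^{-1}=\one+\frac{\kappa_j-\kappa_i}{\zeta-\kappa_j}P_{IJ},\qquad
P_{IJ}=\frac{U(\one-X_IB)e_j\;e_j^TX_JV}{\kappa_j-\kappa_i}.
\end{equation}
Expanding at $\zeta=\infty$, we find $v_I-v_J=2(\kappa_i-\kappa_j)P_{IJ}$. By (\ref{syl}), $\tr v_I=2\sum_{k\in I}\kappa_k-2\tr S$, so $\tr P_{IJ}=1$. Thus $P_{IJ}=P_{JI}$ is a projection of rank one.

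Put
\[
\vartheta=\xi(\kappa_i)-\xi(\kappa_j)+\log(c_I/c_J),\qquad \epsilon_{IJ}=1-\rho_I-\rho_J .
\]
The difference between $X$ and $X_{IJ}=(X_J+e^\vartheta X_I)/(1+e^\vartheta)$ is the sum of $\rho_{I'}(X_{I'}-X_{IJ})$ over the remaining bases $I'$. Every derivative of $\rho_{I'}$ is $O(\rho_{I'})$, so this difference and its derivatives are $O(\epsilon_{IJ})$. Therefore
\begin{equation}\label{kpedge}
u=\tfrac12(\kappa_i-\kappa_j)^2P_{IJ}\sech^2(\vartheta/2)+O(\epsilon_{IJ}).
\end{equation}

At a given point let $\rho_I\ge\rho_J\ge\rho_*$ be the three largest weights, with $\rho_*=0$ if there are only two. Then $1-\rho_I-\rho_J=O(\rho_*)$. If $I$ and $J$ are not adjacent, the symmetric exchange property gives two other bases with $\bk_{I'}+\bk_{J'}=\bk_I+\bk_J$. In that case $\rho_I\rho_J=O(\rho_*^2)$, and hence $u=O(\rho_*)$. In summary:

\begin{theorem}\label{T2}
Let the $\kappa_j$ be distinct and let {\rm(\ref{sign})} hold. Then {\rm(\ref{kpedge})} holds uniformly on $\mathbb R^N$ for each pair of adjacent bases. At every point, $u$ differs from zero or from one of these solitons by $O(\rho_*)$. Along any closed chain of adjacent bases, the ordered product of the factors {\rm(\ref{pol})} is $\one$.
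\end{theorem}

For the two-soliton solution the four bases form a square. The constants $\log(c_I/c_J)$ on opposite sides differ by $\pm\log\beta$, which is the phase shift of \cite{GNS}. The product around the square is the refactorization relation of \cite{DMH3}. Theorem \ref{T2} applies equally to any resonant web.

\subsection{Stability of the $n$-soliton matrix solution}

We now consider a uniformly bounded $n$-soliton solution as a function of $\bx=(x,y,t)$, with $\xi(\zeta)=\zeta x+\zeta^2y-4\zeta^3t$. Two solitons $k\ne l$ \emph{interlace} if exactly one of $p_l,q_l$ lies between $q_k$ and $p_k$. For $d=1$ this forces $\beta<0$ in (\ref{beta}), but for $d\geq2$ it is compatible with boundedness. We shall see that interlacing is precisely what causes instability.

The linearization of (\ref{kp}) is
\begin{equation}\label{lin}
g_{xt}+\mathcal Lg=0,\quad
\mathcal Lg=g_{xxxx}+3(ug_x+g_xu)_x+3g_{yy}-3[g_x,v_y]-3[v_x,g_y].
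\end{equation}
By an \emph{evolution} of $h\in C_c^\infty(\mathbb R^2;\mathbb R^{d\times d})$ we mean a distributional solution $g$ of (\ref{lin}) that is continuous for $t\ge0$, is bounded on bounded time intervals, and has $g(0)=h$. We call $v$ \emph{linearly stable} if every $h$ has a bounded evolution. Norms are supremum norms over the plane.

Let $e_{p_k}$ and $e_{q_k}$ be the unit vectors belonging to $p_k$ and $q_k$, and put $\theta_k=\xi(p_k)-\xi(q_k)$. Define
\begin{align*}
\psi_k&=r_ke^{\xi(p_k)}U(\one-XB)e_{p_k}=-e^{\xi(q_k)}U(\one-XB)e_{q_k},\\
\chi_l&=r_l^{-1}e^{-\xi(p_l)}e_{p_l}^TXV=e^{-\xi(q_l)}e_{q_l}^TXV .
\end{align*}
The two forms of $\psi_k$ agree because $(\one-XB)EA=0$. Both forms of $\chi_l$ equal $e_l^T(BEA)^{-1}V$. For $k\ne l$, replace $A$ by $A+\varepsilon r_ke_{p_k}e_l^T$. This changes $BEA$ by a matrix of rank at most one, and gives the exact solution
\begin{equation}\label{pert}
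v^\varepsilon=v+\frac{2\varepsilon\psi_k\chi_l}{1+\varepsilon\sigma},\qquad
\tau^\varepsilon=(1+\varepsilon\sigma)\tau,
\end{equation}
where
\[
\sigma=r_ke^{\xi(p_k)}e_l^T(BEA)^{-1}Be_{p_k}=-e^{\xi(q_k)}e_l^T(BEA)^{-1}Be_{q_k}.
\]
In particular $\psi_k\chi_l$ solves (\ref{lin}). By (c), the functions $\psi_k\chi_l$ and $\sigma$, and each of their derivatives, are bounded by a constant times
\[
\min\bigl(e^{\xi(p_k)},e^{\xi(q_k)}\bigr)\min\bigl(e^{-\xi(p_l)},e^{-\xi(q_l)}\bigr).
\]

Suppose that $k$ and $l$ interlace. The corresponding chords of the parabola $(\zeta,\zeta^2)$ then cross. So there are $s,s'\in(0,1)$ such that the functional
\[
f\mapsto sf(p_k)+(1-s)f(q_k)-s'f(p_l)-(1-s')f(q_l)
\]
annihilates all quadratic polynomials. Its value on $\xi$ has the form $\lambda_{kl}t$. Applying it to $(\zeta-p_k)(\zeta-q_k)$, and then to $(\zeta-p_k)(\zeta-q_k)(\zeta-q_l)$, gives
\begin{equation}\label{rate}
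\lambda_{kl}=\frac{4(p_l-p_k)(p_l-q_k)(q_l-p_k)(q_l-q_k)}{p_k+q_k-p_l-q_l}=-\lambda_{lk}\neq0 .
\end{equation}
With $\eta=\min(s,1-s,s',1-s')$, we conclude that
\begin{equation}\label{loc}
\psi_k\chi_l,\ \sigma=O\bigl(e^{\lambda_{kl}t-\eta|\theta_k|-\eta|\theta_l|}\bigr),
\end{equation}
and likewise for their derivatives. The two solitons are not parallel, so these functions are exponentially localized at their crossing.

The rate in (\ref{loc}) is attained. Fix a large $T$. At each time there is a point outside all the strips $|\theta_j|\le T$ whose distance from the crossing is bounded independently of $t$. There $X$ is close to one of the $X_J$. Since the $P_{IJ}$ in (\ref{pol}) are nonzero, so are the vectors $U(\one-X_JB)e_i$ for $i\notin J$ and $e_j^TX_JV$ for $j\in J$. Hence at this point
\begin{equation}\label{low}
|\psi_k\chi_l|\ge ce^{\lambda_{kl}t},\qquad c>0 .
\end{equation}

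\emph{Growth of perturbations.}
Order the interlacing pair so that $\lambda_{kl}>0$. Integration by parts shows that $\mathcal L$ is symmetric for the pairing $\langle f,g\rangle=\iint\tr(fg)\,dx\,dy$. By (\ref{loc}) we may test an evolution $g$ against the decaying solution $\psi_l\chi_k$, multiplied by a cutoff in $t$. It follows that $\langle g,(\psi_l\chi_k)_x\rangle$ is independent of $t$. The $L^1$ norms of $\psi_l\chi_k$ and of its $x$-derivative are $O(e^{-\lambda_{kl}t})$. Hence every evolution of $h$ satisfies
\begin{equation}\label{grow}
\|g(t)\|,\ \|g_x(t)\|\ \ge\ c\,\bigl|\langle h,(\psi_l\chi_k)_x|_{t=0}\rangle\bigr|\,e^{\lambda_{kl}t}.
\end{equation}
By (\ref{loc}) and (\ref{low}), the functional of $h$ on the right is not zero.

The instability is also nonlinear. For small $\varepsilon$, the difference $v^\varepsilon-v$ at $t=0$ is $O(\varepsilon)$ and exponentially localized, together with all its derivatives. There are two cases.

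If $\sigma$ is bounded for $t\ge0$, then for small $\varepsilon$ the function $(v^\varepsilon-v)/\varepsilon$ obeys (\ref{loc}) and (\ref{low}). It therefore changes by a fixed multiple of $e^{\lambda_{kl}t}$ over a bounded interval in $x$, and $\|u^\varepsilon-u\|\ge c|\varepsilon|e^{\lambda_{kl}t}$.

If $\sigma$ is unbounded for $t\geq0$, choose the sign of $\varepsilon$ so that $\varepsilon\sigma$ is unbounded below. By (\ref{loc}), there is a first time $t_*>0$ at which $1+\varepsilon\sigma$ has a zero, and $1+\varepsilon\sigma\to1$ as $x\to\infty$. So $\tr(u^\varepsilon-u)=2\partial_x^2\log(1+\varepsilon\sigma)$ has a pole at time $t_*$, and $\|u^\varepsilon\|\to\infty$ as $t\uparrow t_*$.

For $n=2$ we have $\sigma=r_kC_{lk}e^{\xi(p_k)+\xi(q_k)}/\tau$. This is $e^{\lambda_{kl}t}$ times a function of $\theta_1$ and $\theta_2$. The second case therefore occurs exactly when $P_lP_k\ne0$, and then $t_*=\lambda_{kl}^{-1}\log(1/|\varepsilon|)+\mathrm{const}$.

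\emph{Solution of the linearized equation.}
It remains to show that there is no other source of growth. We use an expansion in squared eigenfunctions, an idea applied to one scalar soliton in \cite{Bur}. Kernels of the following kind appear in the scalar resolvent theory of \cite{BPP}. By (\ref{prod}),
\[
\cK(\zeta;\bx,\bx')=m(\zeta;\bx)m^*(\zeta;\bx')e^{\xi(\zeta;\bx-\bx')}
=\Bigl(\one+\sum_j\frac{U_j(\bx)V_j(\bx')}{\zeta-\kappa_j}\Bigr)e^{\xi(\zeta;\bx-\bx')},
\]
where $U_j=U(\one-XB)e_j$ and $V_j=e_j^TXV$ are bounded with all their derivatives. The residue $\cR_j(\bx,\bx')$ of $\cK$ at $\kappa_j$ is $\psi_k(\bx)\chi_k(\bx')$ if $\kappa_j=p_k$, and its negative if $\kappa_j=q_k$. In particular, $\sum_j\cR_j=0$.

For $\zeta=a+\ii b$ with $b\ne0$, and with $\bx'=(x',y',0)$, put
\begin{gather*}
H(\zeta;\bx)=\iint\cK(\zeta;\bx,\bx')\,h_x(x',y')\,\cK(\bar\zeta;\bx',\bx)\,dx'dy',\\
g^c=\frac1{\ii\pi^2}\lim_{\epsilon\to0}\iint_{|b|>\epsilon}\sgn(b)\,H\,da\,db .
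\end{gather*}
As a function of $\bx$, $H$ is the product of an eigenfunction and an adjoint eigenfunction. Such a product solves (\ref{lin}), because it is the first order term of a binary Darboux transformation of $v$ with a large constant of integration.

We first check that $g^c$ exists and is bounded. Let a hat denote the Fourier transform at $(2b,4ab)$ of a function taken at time $0$, and let $\varphi=2\operatorname{Im}\xi(\zeta;\bx)$. Then
\[
e^{-\ii\varphi}H=2\ii b\,\hat h+\sum_i\frac{U_i\,\widehat{V_ih_x}}{\zeta-\kappa_i}
+\sum_j\frac{\widehat{h_xU_j}\,V_j}{\bar\zeta-\kappa_j}
+\sum_{i,j}\frac{U_i\,\widehat{V_ih_xU_j}\,V_j}{(\zeta-\kappa_i)(\bar\zeta-\kappa_j)} .
\]
Outside small discs about the $\kappa_j$, both $H$ and $H_x$ are bounded, uniformly in $\bx$, by a multiple of the integrable function
\[
\bigl(|b|+(1+|a|)^{-1}\bigr)(1+|b|+|ab|)^{-4}.
\]
In the disc about $\kappa_j$, each is a bounded function of $\bx$ times $e^{\ii\varphi}/|\zeta-\kappa_j|^2$, plus a remainder that is uniformly $O(|\zeta-\kappa_j|^{-1})$.

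In the singular term we may replace $e^{\ii\varphi}$ by $e^{\ii\varphi}-1$, since $\sgn b$ is odd. As $\varphi$ is divisible by $b$, the limit defining $g^c$ exists locally uniformly in $\bx$. Now put $\zeta=\kappa_j+re^{\ii\alpha}$, with $0<\alpha<\pi$ and $r$ of either sign. The integral of the singular term becomes $\int_0^\pi d\alpha\,\mathrm{PV}\!\int e^{\ii\varphi}\,dr/r$, where $\varphi$ is a real polynomial in $r$ of degree at most $3$. By the theorem of Stein and Wainger \cite{SW}, the integrals $\int_{\epsilon<|r|<r_0}e^{\ii f(r)}dr/r$, with $f$ a real polynomial, have a bound depending only on the degree of $f$. Therefore $g^c$ is a continuous solution of (\ref{lin}), and $g^c$ and $g^c_x$ are bounded on $\mathbb R^3$.

We next evaluate $g^c$ at $t=0$. The map $(a,b)\mapsto(2b,4ab)$ has Jacobian of modulus $8|b|$, so the term $2\ii b\hat h$ contributes $h$ by Fourier inversion. In the other terms we write out the integral over $\bx'$. The integrand depends on $a$ through $e^{4\ii ab(y-y')}$, times a rational function that vanishes at infinity and has simple poles at $\kappa_j\pm\ii b$. For fixed $b$, its integrals over $|a|<T$ converge boundedly as $T\to\infty$, so we may integrate over $a$ first. By Jordan's lemma, this integral times $\sgn b$ is
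\begin{align*}
&2\pi\ii\sum_j\cK(\kappa_j+2\ii b;\bx,\bx')\,h_x\,\cR_j(\bx',\bx)&&\text{if }y>y',\\
-&2\pi\ii\sum_i\cR_i(\bx,\bx')\,h_x\,\cK(\kappa_i-2\ii b;\bx',\bx)&&\text{if }y<y'.
\end{align*}
These expressions have at most a simple pole at $b=0$, and they decay like $e^{-4b^2|y-y'|}$. Their integrals over $|b|>\epsilon$ are $O(|y-y'|^{-1/2})$ on the support of $h$, uniformly in $\epsilon$. So we may also take the principal value in $b$ before integrating over $\bx'$.

For $y>y'$, move the contour to a vertical line on the left of all the poles. Using $\sum_i\cR_i=0$, we get
\[
\mathrm{PV}\!\int_{\kappa_j-\ii\infty}^{\kappa_j+\ii\infty}\cK\,d\zeta
=\cK_0+\pi\ii\sum_i\sgn(\kappa_j-\kappa_i)\cR_i .
\]
The term $\cK_0$ does not depend on $j$, so it drops out of the sum over $j$. The case $y<y'$ is treated in the same way. In both cases the integral over $b$ is
\[
\ii\pi^2\sum_{i,j}\sgn(\kappa_j-\kappa_i)\,\cR_i(\bx,\bx')\,h_x\,\cR_j(\bx',\bx).
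\]
When the residues are inserted, the pair of solitons $k,l$ receives the coefficient
\[
s_{kl}=\sgn(p_l-p_k)-\sgn(p_l-q_k)-\sgn(q_l-p_k)+\sgn(q_l-q_k).
\]
This is $\pm2$ if $k$ and $l$ interlace, and $0$ otherwise. It follows that
\[
g=g^c-\sum_{k,l\ \text{interlacing}}s_{kl}
\Bigl(\iint\chi_kh_x\psi_l\big|_{t=0}\,dx'dy'\Bigr)\psi_k\chi_l
\]
is an evolution of $h$. Combining this with (\ref{loc}), (\ref{grow}) and the discussion of $v^\varepsilon$, we obtain the following.

\begin{theorem}\label{T3}
Let $v$ be a uniformly bounded $n$-soliton solution of ncKP. Let $\lambda$ be the largest of the numbers {\rm(\ref{rate})} over ordered interlacing pairs, and let $\lambda=0$ if there are none.
\begin{itemize}
\item[\rm(i)] Every $h$ has an evolution with $\|g(t)\|+\|g_x(t)\|=O(e^{\lambda t})$.
\item[\rm(ii)] If $\lambda>0$ and $h$ lies outside a certain hyperplane, then every evolution of $h$ has $\|g(t)\|,\|g_x(t)\|\ge ce^{\lambda t}$ with $c>0$.
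\item[\rm(iii)] If $\lambda>0$, there are exact solutions $v^\varepsilon$, with $v^\varepsilon-v$ initially arbitrarily small and exponentially localized, for which $\|u^\varepsilon\|$ grows exponentially or becomes infinite in finite time. For $n=2$ and $\lambda_{kl}>0$, the latter happens if $P_lP_k\neq0$.
\end{itemize}
In particular, $v$ is linearly stable if and only if no two of its solitons interlace.
\end{theorem}

The ordering $q_1<p_1<q_2<p_2$ analysed in \cite{GNS} is thus linearly stable. For an unstable example, take $(q_1,q_2,p_1,p_2)=(0,1,2,3)$, $r_1=r_2=1$ and
\[
P_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
P_2=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Here $\beta=1/3$, so the solution is smooth and bounded. However $\lambda_{12}=6$ and $P_2P_1\ne0$. A localized perturbation of size $|\varepsilon|$ therefore blows up at time $\frac16\log(1/|\varepsilon|)+\mathrm{const}$.

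\section{Quasigrammian solutions of the ncmKP equation}

For the vacuum of ncmKP, the potential $\Omega$ satisfies the equations of Section 2 with $\Theta_x$ in place of $\Theta$. The new solution is given by $F=\one-\Theta\Omega^{-1}\Rho^\dag$, and eigenfunctions are transformed as before \cite{GNS}. Take minimal data with $K$ and $S$ invertible. We keep $\Rho^\dag$ and $\Omega$, and put $\Theta=UK^{-1}EA$. Then
\[
F=\begin{vmatrix}BEA&V\\ UK^{-1}EA&\fbox{$\one$}\end{vmatrix}=\one-Y_{-1}V=m^*(0).
\]
The two-soliton solution of \cite{GNS} comes from the data of Section \ref{bounded} with $r_j$ replaced by $-p_jr_j/q_j$. The transform of $e^{\xi(\zeta)}$ is $\tilde me^{\xi(\zeta)}$, where $\tilde m=\one-\zeta Y_{-1}(\zeta-S)^{-1}V$. It satisfies
\begin{equation}\label{mheat}
\tilde m_y=\tilde m_{xx}+2\zeta\tilde m_x+2w(\tilde m_x+\zeta\tilde m).
\end{equation}

Let $X'$ and $\tau'$ be formed with $K^{-1}A$ in place of $A$. The coefficients of $\tau'$ are $c_I/\prod_{j\in I}\kappa_j$. From (\ref{syl}) we find
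\begin{equation}\label{Finv}
\det F=\det S\;\tau'/\tau,\qquad F^{-1}=\one+UX'S^{-1}V .
\end{equation}
Since $F=m^*(0)$ is an adjoint eigenfunction for ncKP, $F_y+F_{xx}+Fu=0$. This says that $FuF^{-1}=W+w_x-w^2$. Taking traces, we obtain
\begin{equation}\label{miura}
\tr w=\partial_x\log\frac{\tau}{\tau'},\qquad
\tr w^2=(\partial_y+\partial_x^2)\log\frac{\tau}{\tau'}-2\partial_x^2\log\tau .
\end{equation}

\subsection{Bounded matrix solutions}

Let the $\kappa_j$ be distinct and let $N\ge M$. We call $w$ uniformly bounded if it is bounded on the subset of $\mathbb R^N$ where $\tau\tau'\ne0$. We shall show that this is equivalent to (\ref{sign}) together with the condition
\begin{equation}\label{split}
\text{all bases contain the same number of indices $j$ with $\kappa_j<0$.}
\end{equation}
If both conditions hold, then $X$ and $X'$ are bounded with all their derivatives, by Theorem \ref{T1}. By (\ref{Finv}), so are $F$, $F^{-1}$, $w$ and $W$.

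Conversely, let $w$ be uniformly bounded. Theorem \ref{T1} does not apply directly, because passing from $w$ to $u$ involves conjugation by $F$. Instead we repeat Steps 1--3 with $\delta(\omega)=\max(0,\deg_\omega Y_{-1})$.

For Step 1, note that $\tau$ and $\tau'$ have the same exponents, so $\deg_\omega\det F=0$. If $\delta(\omega)=0$, then $F$ has degree at most $0$, and hence so has $F^{-1}$. The case $j=-1$ of (\ref{rec}) reads $FY_0=Y_{-1,x}+Y_{-1}S$. Thus $\deg_\omega Y_0\le0$, and the rest of Step 1 is unchanged.

For Step 2, take $\omega$ outside finitely many hyperplanes, so that $w(r\omega+\bt)$ tends to a constant matrix $w_0$. We claim that $w_0=0$. The same exponential dominates $\tau$ and $\tau'$ along this ray, so $\tr w_0^2=0$ by (\ref{miura}). Let $k_1$ be the first component of its exponent. Since $F_x=-wF$,
\[
(\tau F)(r\omega+x\be)\,\bigl[(\tau F)(r\omega)\bigr]^{-1}\to e^{(k_1-w_0)x}
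\]
locally uniformly in $x$. By (\ref{cb}), the functions on the left are linear combinations of a fixed finite set of real exponentials in $x$. The same is then true of their limit. So $w_0$ is diagonalizable with real eigenvalues, and $\tr w_0^2=0$ forces $w_0=0$.

Now write $\tau Y_{-1}=\sum G_\bk e^{\bk\cdot\bt}$. The coefficients of $\tau\tilde m$ are $\tau_\bk\one-\zeta G_\bk(\zeta-S)^{-1}V$. Setting $\zeta=0$ and then using minimality, we see that such a coefficient vanishes identically only if $\tau_\bk=0$ and $G_\bk=0$. So $\tilde m$ has a leading term $D(\zeta)e^{\ell\cdot\bt}$ as before, and the limit of (\ref{mheat}) is $(\ell_2-\ell_1^2-2\ell_1\zeta)D(\zeta)=0$. Hence $\ell_1=0$.

Step 3 is unchanged, and shows that $c_I\ne0$ for every basis. By (\ref{star}), neither $\tau$ nor $\tau'$ vanishes identically on a line parallel to the $x$-axis.

Suppose that $c_Ic_J<0$ for two adjacent bases. Applying (\ref{face}) to their edge, we find a line parallel to the $x$-axis on which $\tau$ has a simple zero. As $\tr w$ is bounded, $\tau'$ also has a simple zero there. In the second equation of (\ref{miura}), the first term on the right then has at most a simple pole on this line, while the second has a double pole. This contradicts the boundedness of $w$. Any two bases are joined by a chain of adjacent ones, so (\ref{sign}) holds and $\tau$ has no zeros.

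The first equation of (\ref{miura}) now shows that $\tau'$ has no zeros either. Its coefficients therefore have one sign. This means that adjacent bases exchange parameters of the same sign, which gives (\ref{split}).

\subsection{Interaction of matrix solitons}

Assume (\ref{sign}) and (\ref{split}), and use the notation of Section \ref{interaction}. Put $F_I=m_I(0)^{-1}$ and $\widetilde P_{IJ}=F_JP_{IJ}F_J^{-1}$. Evaluating (\ref{pol}) at $\zeta=0$ gives
\[
F_IF_J^{-1}=\one+(\kappa_j/\kappa_i-1)\widetilde P_{IJ}.
\]
Replacing $X$ by $X_{IJ}$, we obtain
\[
F=\Bigl(\one-\widetilde P_{IJ}+\frac{1+(\kappa_j/\kappa_i)e^\vartheta}{1+e^\vartheta}\widetilde P_{IJ}\Bigr)F_J+O(\epsilon_{IJ}),
\]
and this estimate may be differentiated. Both $F$ and the leading term have bounded inverses, since $\kappa_i\kappa_j>0$. Therefore
\begin{equation}\label{mkpedge}
\begin{aligned}
w&=\frac{\sgn(\kappa_i)(\kappa_i-\kappa_j)^2}{4\sqrt{\kappa_i\kappa_j}}\,\widetilde P_{IJ}\,
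\sech\frac\vartheta2\,\sech\frac{\vartheta+\log(\kappa_j/\kappa_i)}2+O(\epsilon_{IJ}),\\
W&=(\kappa_i+\kappa_j)w+O(\epsilon_{IJ}).
\end{aligned}
\end{equation}
The argument about the three largest weights applies without change. We collect the results of this section.

\begin{theorem}\label{T4}
Let the data be minimal, with $K$ and $S$ invertible and the $\kappa_j$ distinct. The solution $w$ of ncmKP is uniformly bounded if and only if {\rm(\ref{sign})} and {\rm(\ref{split})} hold. In that case {\rm(\ref{mkpedge})} holds uniformly for each pair of adjacent bases, and at every point $w$ differs from zero or from one of these solitons by $O(\rho_*)$.
\end{theorem}

In particular, the $n$-soliton solution of ncmKP is uniformly bounded exactly when all principal minors of $CR$ are positive and $p_jq_j>0$ for every $j$.

\section{Conclusions}

We have determined the bounded quasigrammian solitons of ncKP with real spectral parameters, and the uniformly bounded ones of ncmKP with distinct parameters. The two-soliton interaction formulae of \cite{GNS} extend, with uniform error bounds, to all uniformly bounded solutions with distinct parameters.

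The polarizations make some configurations regular that are singular in the scalar theory. For $n$-soliton solutions of ncKP these are the interlacing ones, and they are exactly the ones that are linearly unstable. We have not treated complex or non-diagonalizable $K$, the stability of resonant solutions or of ncmKP, or nonlinear stability in the non-interlacing case.

\end{document}
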